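# The permutation-equivariant quantum K-theory of the point: closed formulas in genus 0, 1 and 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Milanov computed the genus-0 permutation-equivariant K-theoretic Gromov–Witten invariants of the point with no descendants at the permuted points. We remove this restriction and obtain a product formula for every permutation and all descendants. It is a special case of a closed formula, valid in every genus, for the equivariant pushforward of cotangent line bundles along forgetful maps. We use that formula to compute all the invariants of the point in genus 1 and genus 2.

## 1. Introduction

We work over $\mathbb C$ and write $\mathbb N=\{0,1,\dots\}$. Let $L_i$ be the cotangent line bundles on the stack $\overline{\mathcal M}_{g,n}$, $n\ge1$. Fix $h\in S_n$. The letter $c$ runs over the cycles of $h$, $r_c$ is the length of $c$, and $\ell_r$ is the number of cycles of length $r$. For $d=(d_c)$, the permutation $h$ acts on $L^d=\bigotimes_c\bigotimes_{i\in c}L_i^{d_c}$. Put

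$$T_g(h)=\sum_{d\ge 0}\operatorname{str}\big(h\mid H^*(\overline{\mathcal M}_{g,n},L^d)\big)\,x^d,\qquad x^d=\prod_c x_c^{d_c}.$$

Up to the factor $\prod r_c^{-1}$, the coefficients are Givental's most general permutation-equivariant correlators of the point [G3]. Nothing is lost by taking $d\ge0$. Indeed, a power of any line bundle on $[\overline{\mathcal M}_{g,n}/\langle h\rangle]$ descends to the projective coarse space, so the supertrace is a quasi-polynomial in $d$.

### Previous results

* **Genus 0.** Lee [Le] computed $T_0(\mathrm{id})$. Givental [G1] treated one descendant at a fixed point. Milanov [Mi, Theorem 1.3.1] gave a closed formula for any number of descendants, all at fixed points of $h$. For descendants at permuted points, there is Givental's parametrization of the range of the $J$-function [G2] and Tang's recursive reconstruction algorithm [Ta1].
* **Genus 1.** Lee and Qu [LQ] gave an algorithm for $T_1(\mathrm{id})$. Tang [Ta1] (see also [Ta2]) reconstructed the equivariant potential from the potential without descendants, a recursively computed change of variables, and residues of auxiliary correlators.
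* **All genera.** Tonita [To] and Givental [G3] express the invariants through cohomological ones by summing over Kawasaki strata. Fully equivariant string and dilaton equations are proved in [SD]. I know of no earlier explicit formula in genus 2, even for $h=\mathrm{id}$.

### New results

Define

$$A_r=1+\sum_{c:\ r_c\mid r}\frac{r_c\,x_c^{r/r_c}}{1-x_c^{r/r_c}},\qquad A_r'=A_r-\sum_{c:\ r_c=r}\frac{r\,x_c}{1-x_c}.$$

**Theorem A (genus 0).** For every $n\geq3$ and every $h\in S_n$,

$$T_0(h)=\frac{A_1^{\ell_1-3}}{\prod_c(1-x_c)}\ \prod_{r\ge2}A_r^{\ell_r-1}A_r'.$$

The factors with $\ell_r=0$ equal 1. Higher cohomology vanishes here [Pa], so this is the character of $H^0$.

To recover Milanov's theorem, take $N+2$ fixed points and any number of permutable points. Set $x_c=0$ except at the first $N$ points. Then $A'_r=A_r$ for $r\ge2$. Summing over the cycle types $(k_r)$ of the permutable points with weights $\prod_r\nu_r^{k_r}/(r^{k_r}k_r!)$ gives his formula

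$$\prod_{i=1}^N(1-x_i)^{-1}\,A_1^{N-1}\exp\sum_r\frac{\nu_rA_r}{r}.$$

Now let $2g-2+m>0$ and $B=\overline{\mathcal M}_{g,m}$. Let $\pi_n:\overline{\mathcal M}_{g,m+n}\to B$ forget the $n$ points on which $S_n$ acts. Let $\mathbb E$ be the Hodge bundle and $\Psi^a$ the Adams operations. Put

$$\kappa_d=R\pi_{1*}L_1^d\in K(B),\qquad\text{so that }\kappa_0=1-\mathbb E^\vee.$$

Let $\kappa^{(a)}$ be the linear map $q^d\mapsto\Psi^a\kappa_d$. Introduce a variable $z_c$ for each cycle, write $[z]$ for the coefficient of $\prod_cz_c$, and set

$$P_r(q)=1-r\sum_{c:\ r_c=r}\frac{x_cz_c}{1-x_cq}.$$

All expressions are expanded as power series in $x$ and $z$, and $\mu$ is the Möbius function.

**Theorem B (all genera).** In $K(B)_{\mathbb C}[[x]]$,

$$\sum_{d\ge0}x^d\operatorname{Tr}_hR\pi_{n*}L^d=\frac{[z]\,\Omega}{\prod_c(1-x_c)},$$

where

$$\Omega=\prod_rP_r(1)\cdot\exp\Big(\sum_cz_c\big(A_{r_c}-\Psi^{r_c}\mathbb E^\vee\big)+\sum_{a,b\ge1}\frac{\mu(b)}{ab}\,\kappa^{(a)}\big[(1-q)\log P_{ab}(q^b)\big]\Big).$$

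Here $\operatorname{Tr}_hF=\sum_\zeta\zeta[F_\zeta]$, where $F_\zeta$ is the $\zeta$-eigensheaf of $h$. The sum over $a,b$ is finite. For $g\ge2$ and $m=0$, applying $\chi(\overline{\mathcal M}_g,-)$ gives $T_g(h)$.

Put $\sigma_k=\#\{(i,j)\in\mathbb N^2:4i+6j=k\}$ and $\sigma'_k=\sigma_{-10-k}$.

**Theorem C (genus 1).** Let $\lambda$ be an indeterminate and let $\chi_1$ be the linear functional $\lambda^k\mapsto\sigma_k-\sigma'_k$. Put $\varepsilon_r=\frac1r\sum_{a\mid r}\mu(r/a)(2-\lambda^a-\lambda^{-a})$. For every $n\ge1$ and $h\in S_n$,

$$T_1(h)=\frac1{\prod_c(1-x_c)}\ \chi_1\!\left(\frac{[z]\ e^{\sum_cz_c(A_{r_c}-\lambda^{-r_c})}\prod_rP_r(1)\,P_r(\lambda^r)^{\varepsilon_r}}{1-\lambda^{-1}}\right).$$

The division is exact in $\mathbb Q[\lambda^{\pm1}][[x]]$.

On $\overline{\mathcal M}_2$, let $\Delta$ be the divisor of curves with a separating node. Put $\delta=\mathcal O(\Delta)$ and $\lambda=\det\mathbb E$. Let $Q(N;a_1,\dots,a_5)$ be the quasi-polynomial in $N\in\mathbb Z$ that equals the coefficient of $u^N$ in $\prod(1-u^{a_i})^{-1}$ for $N\ge0$. It vanishes for $-\sum a_i<N<0$. Put

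$$\gamma(e,p)=Q(3e-p;2,3,4,5,6)-Q(2e-p-1;1,2,3,4,5)+Q(e-p-3;1,2,2,3,4).$$

**Theorem D (genus 2).**

(a) In $K(\overline{\mathcal M}_2)[[q]]$,

$$\sum_{d\ge0}\kappa_dq^d=\frac{(1-\delta^{-1}q^2)(1+\lambda\delta q^3)}{(1-\mathbb Eq+\lambda q^2)(1-q^2)}-\mathbb E^\vee-q.$$

(b) Let $j\in\mathbb N$ and $k,l\in\mathbb Z$. Then $\chi(\operatorname{Sym}^j\mathbb E\otimes\lambda^k\delta^l)=0$ for odd $j$. For $j=2p$ and $e=p+k$, it equals the finite sum

$$\gamma(e,p)-\sum_{w<e-l}\eta_0(w)+\sum_{w\ge e-l}\big(\eta_2(w)-\eta_1(w)\big),$$

where, with $v$ running from $-p$ to $p$,

$$\begin{aligned}\eta_0(w)&=\tfrac12\Big(\sum_v\sigma_{w+v}\sigma_{w-v}+(-1)^k\sigma_w\Big),\qquad \eta_1(w)=\sum_v\sigma_{w+v}\sigma'_{w-v},\\ \eta_2(w)&=\tfrac12\Big(\sum_v\sigma'_{w+v}\sigma'_{w-v}-(-1)^k\sigma'_w\Big).\end{aligned}$$

By (a), each coefficient in Theorem B is an explicit Laurent polynomial in $\delta$ and the two K-theoretic Chern roots of $\mathbb E$, symmetric in the roots. Part (b) evaluates every such polynomial. So Theorems B and D give $T_2(h)$ for all $n$ and $h$. The first case is as follows.

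**Corollary E.**

$$\sum_{d\ge0}\chi(\overline{\mathcal M}_{2,1},L^d)x^d=\frac1{\prod_{i=2}^6(1-x^i)}-\frac{x+x^2}{\prod_{i=1}^5(1-x^{2i})}.$$

As a check, the coefficient of $(1-x)^{-5}$ is $\frac1{720}-\frac1{1920}=\frac1{1152}$. This is the known value of $\int_{\overline{\mathcal M}_{2,1}}\psi^4$.

For $g\ge3$, Theorem B eliminates all marked points, but I do not evaluate the remaining Euler characteristics on $\overline{\mathcal M}_g$.

**Sources of ideas.** Theorem B is an equivariant K-theoretic counterpart of the relations between $\psi$- and $\kappa$-classes [KMZ, AG]. Proposition 1 has the same shape as the quasimap wall-crossing formula of Zhang and Zhou [ZZ], and its change of variables is suggested by [G2]. Section 6 uses the classical form of genus-2 canonical algebras [CP] and the link between Hodge bundles and covariants of binary sextics [CFG]. Euler characteristics closely related to D(b) underlie Tsushima's dimension formula [Ts]. We prove the version we need directly.

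## 2. Removing rational tails

We treat two settings together.

* **Stable setting.** Here $2g-2+m>0$, and $B,\pi_n$ are as above.
* **Elliptic setting.** Here $(g,m)=(1,0)$ and $B=\overline{\mathcal M}_{1,1}=\mathbb P(4,6)$. The map $\pi_n:\overline{\mathcal M}_{1,n}\to B$ is defined by the Hodge line bundle $\lambda$ and the Weierstrass coefficients, which are sections of $\lambda^4$ and $\lambda^6$. These do not depend on which marked point is the origin, because translations act trivially on differentials.

In both settings $\pi_n$ is $S_n$-invariant and is unchanged by attaching rational tails. Let $\bar L_i$ be the pullback of $L_i$ from $\overline{\mathcal M}_{g,m+\{i\}}$.

Let $\Lambda=\prod_{k\ge0}\Lambda_k$ be a complete graded $\mathbb Q$-algebra with Adams operations satisfying $\Psi^r\Lambda_k\subset\Lambda_{rk}$. Set $\Psi^rq=q^r$. We use the mutually inverse operations

$$\operatorname{Exp}f=\exp\sum_{a\geq1}\frac{\Psi^af}{a},\qquad\operatorname{Log}f=\sum_{b\geq1}\frac{\mu(b)}b\log\Psi^bf.$$

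An *input* is an element $t=\sum t_dq^d$ of $\prod_{k\ge1}\Lambda_k[q]$. Define

$$\mathcal F(t)=\sum_{n\ge1}\frac1{n!}\sum_{h\in S_n}\sum_{d\ge0}\operatorname{Tr}_h(R\pi_{n*}L^d)\prod_c\Psi^{r_c}(t_{d_c}).\tag{1}$$

Define $\bar{\mathcal F}$ in the same way with $\bar L_i$ in place of $L_i$. For a rational function $f(q)$, let $[f]_+$ be the polynomial part of its expansion at $q=\infty$. We apply this in each degree of $\Lambda$ separately.

**Proposition 1.** For every input $s$ we have $\bar{\mathcal F}(s)=\mathcal F(t)$, where

$$1-q+t=\Big[(1-q)\operatorname{Exp}\frac{s}{1-q}\Big]_+.\tag{2}$$

*Proof.* **Step 1: reduction to representations.** Give $\Psi^rs_d$ weight $r$. In each weight, the assertion is a universal polynomial identity in the $\Psi^rs_d$. Power sums in sufficiently many variables are algebraically independent. So we may assume that only finitely many $s_d$ are nonzero and that they are sums of disjoint sets of variables $u$ with $\Psi^ru=u^r$. Then $s_d$ is the character of a representation $U_d$ of a torus. Write $U(q)=\bigoplus U_dq^d$.

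On the $r$-th tensor power of a $\mathbb Z/2$-graded representation, with the Koszul sign rule, the equivariant supertrace of an $r$-cycle is $\Psi^r$ of the supercharacter. Hence, if $t$ is the supercharacter of $U'(q)$, then $\mathcal F(t)$ is the class of

$$\bigoplus_{n\geq1}\Big(R\pi_{n*}\bigotimes_{i=1}^nU'(L_i)\Big)^{S_n}.\tag{3}$$

The same holds for $\bar{\mathcal F}$.

**Step 2: an equivariant resolution.** For $I\subset\{1,\dots,n\}$ with $|I|\ge2$, let $D_I$ be the divisor of curves having a rational tail whose marked points are exactly $I$. These divisors are smooth and cross normally. Two of them meet only if the subsets are nested or disjoint. The standard comparison of cotangent lines gives $\bar L_i=L_i(-\sum_{I\ni i}D_I)$. So for $d\in\mathbb N^n$,

$$\bar L^d=L^d\Big(-\sum_Id_ID_I\Big),\qquad d_I=\sum_{i\in I}d_i.$$

By transversality, this bundle is quasi-isomorphic to

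$$L^d\otimes\bigotimes_I\big[\mathcal O\to\mathcal O_{d_ID_I}\big],$$

with each bracket in degrees 0 and 1.

The nonzero terms are indexed by families of subsets that are pairwise nested or disjoint. To such a family attach the partition $\Pi$ of $\{1,\dots,n\}$ whose set $\Pi'$ of non-singleton blocks consists of the maximal members of the family. The differential preserves $\Pi$ or coarsens it.

Filter by the number of blocks. The graded piece belonging to $\Pi$ is quasi-isomorphic to

$$L^d\otimes\bigotimes_{I\in\Pi'}\mathcal O_{d_ID_I}\Big(-\sum_{J\subsetneq I}d_JD_J\Big)[-1].\tag{4}$$

Filter (4) further by powers of the ideal of

$$\bigcap_{I\in\Pi'}D_I=\overline{\mathcal M}_{g,m+\Pi}\times\prod_{I\in\Pi'}\overline{\mathcal M}_{0,I\cup\{\bullet\}}.$$

The conormal bundle of $D_I$ is $L_I\otimes L_\bullet$, where $L_I$ is the cotangent line on the first factor.

On $\overline{\mathcal M}_{0,I\cup\{\bullet\}}$ there is a canonical isomorphism

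$$L_i\Big(-\sum_{i\in J\subsetneq I}D_J\Big)\cong L_\bullet^{-1}.$$

To see it, choose a coordinate $\zeta$ on a smooth rational curve with $\zeta(i)=0$ and $\zeta(\bullet)=\infty$. The section $d\zeta\otimes d(1/\zeta)$ of $L_i\otimes L_\bullet$ is independent of the choice. Its divisor is the sum of the boundary divisors separating $i$ from $\bullet$.

It follows that the pushforward of (4) to $\overline{\mathcal M}_{g,m+\Pi}$ has the class of a tensor product over the blocks of $\Pi$. A singleton $I$ contributes $L_I^{d_I}$. A block $I\in\Pi'$ contributes

$$\bigoplus_{k=1}^{d_I}L_I^{d_I-k}\otimes R\Gamma(\overline{\mathcal M}_{0,I\cup\{\bullet\}},L_\bullet^{-k})[-1].$$

All these constructions commute with relabelling, with the Koszul sign rule.

**Step 3: taking invariants.** Tensor with $\bigotimes U_{d_i}$, sum over $d$ and $n$, push forward to $B$, and take $S_n$-invariants. A partition with $k_a$ blocks of size $a$ has stabilizer $\prod_aS_a\wr S_{k_a}$. Take the invariants of the factors $S_a$ first. What remains is the multinomial expansion of (3) for $U'=\bigoplus_{a\ge1}U^{(a)}$, where $U^{(1)}=U$ and, for $a\ge2$,

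$$U^{(a)}(q)=\bigoplus_{e\ge k\ge1}q^{e-k}\Big((U^{\otimes a})_e\otimes R\Gamma(\overline{\mathcal M}_{0,a+1},L_\bullet^{-k})[-1]\Big)^{S_a}.$$

Here $(U^{\otimes a})_e$ is the part of $q$-degree $e$. Thus $\bar{\mathcal F}(s)=\mathcal F(t)$, where $t$ is the supercharacter of $U'$.

**Step 4: the tails.** Let $V_a$ be the standard $(a-1)$-dimensional representation of $S_a$. Kapranov's map $\overline{\mathcal M}_{0,a+1}\to\mathbb P(V_a^*)$ is equivariant and birational, and $\mathcal O(1)$ pulls back to $L_\bullet$ ([Ka]; see [Mi, §5.1]). So $L_\bullet^{-k}$ and $\mathcal O(-k)$ have the same cohomology. By Serre duality on projective space, for $h\in S_a$ the series

$$-\sum_{k\ge1}q^{-k}\operatorname{str}\big(h\mid H^*(\mathcal O(-k))\big)$$

is the expansion at $q=\infty$ of

$$\frac1{\det(1-qh\mid V_a)}=\frac{1-q}{\prod_c(1-q^{r_c})}.$$

The supercharacter of $U^{(a)}$ is therefore

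$$\Big[\frac{1-q}{a!}\sum_{h\in S_a}\prod_c\Psi^{r_c}\Big(\frac s{1-q}\Big)\Big]_+.$$

For $a=0$ and $a=1$ this expression equals $1-q$ and $s$ respectively. Summing over $a\ge0$ gives (2). ∎

## 3. Evaluation of $\bar{\mathcal F}$

**Proposition 2.** In the stable setting,

$$1+\bar{\mathcal F}(s)=\operatorname{Exp}\sum_ds_d\kappa_d.$$

In the elliptic setting, put $\kappa_d=\lambda^d(1-\lambda^{-1})\in\mathbb Q[\lambda^{\pm1}]$. Then $\bar{\mathcal F}(s)$ is the image in K-theory of

$$\frac{\operatorname{Exp}\big(\sum_ds_d\kappa_d\big)-1}{1-\lambda^{-1}}.$$

*Proof.* In the stable setting, let $C^n$ be the $n$-th fibre power of the universal curve $\overline{\mathcal M}_{g,m+1}\to B$. The forgetful maps define an equivariant proper birational morphism $\rho:\overline{\mathcal M}_{g,m+n}\to C^n$.

Étale locally, $C^n$ is a product of a smooth variety and normal toric varieties $\{u_1v_1=\dots=u_kv_k\}$. So it has rational singularities, and $R\rho_*\mathcal O=\mathcal O$. The projection and Künneth formulas give, equivariantly,

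$$R\pi_{n*}\bar L^d=\bigotimes_iR\pi_{1*}L_1^{d_i}.\tag{5}$$

The trace of an $r$-cycle on the $r$-th tensor power of a bounded complex of vector bundles is $\Psi^r$ of its class [At]. Hence $\operatorname{Tr}_hR\pi_{n*}\bar L^d=\prod_c\Psi^{r_c}\kappa_{d_c}$. Substitution in (1) proves the first formula.

In the elliptic setting, evaluation of differentials gives $\bar L_i\cong\lambda$, compatibly with relabelling. If we ignore the $S_n$-action, $\pi_n$ forgets $n-1$ points. By (5) with $(g,m)=(1,1)$, we have $R^1\pi_{n*}\mathcal O\cong(\lambda^{-1})^{\oplus(n-1)}$, and cup product identifies $R^i\pi_{n*}\mathcal O$ with its $i$-th exterior power.

Since $H^0(B,\mathcal O)=\mathbb C$, the group $S_n$ acts on the trivial bundle $\lambda\otimes R^1\pi_{n*}\mathcal O$ by constant matrices. The fibre of $\pi_n$ over a smooth elliptic curve $E$ is smooth and equivariantly birational to $E^n/E$. So this representation is $V_n$. Therefore

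$$\operatorname{Tr}_hR\pi_{n*}\bar L^d=\lambda^{\sum r_cd_c}\det(1-\lambda^{-1}h\mid V_n)=\frac{\prod_c\Psi^{r_c}\kappa_{d_c}}{1-\lambda^{-1}},$$

which proves the second formula. ∎

## 4. Proofs of Theorems B and C

Fix $h$. We choose an input $s$ for which (2) can be computed exactly, and then extract one coefficient.

**The input.** Let $\Lambda$ be the power series ring in variables $\xi_c$ of degree 1 and $\Psi^ry_c$ of degree $r$ ($r\geq1$), with $\Psi^r\xi_c=\xi_c^r$. Put

$$\tau=\sum_cy_c,\qquad P(q)=1-\sum_c\frac{y_c\xi_c}{1-\xi_cq},\qquad s=\tau+(1-q)\operatorname{Log}P(q).$$

With $G(q)=\operatorname{Exp}\frac\tau{1-q}$ we have

$$(1-q)\operatorname{Exp}\frac s{1-q}=(1-q)P(q)G(q)=\Big(1-q-\tau+\sum_c\frac{(1-\xi_c)y_c}{1-\xi_cq}\Big)G(q).$$

At infinity, $G=1-\tau q^{-1}+O(q^{-2})$, so $[(1-q-\tau)G]_+=1-q$. Also $[q^{-k}/(1-\xi_cq)]_+=\xi_c^k/(1-\xi_cq)$ for $k\geq0$, since we expand in $\xi_c$ first. Thus (2) becomes

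$$t=\sum_c\frac{\epsilon_c}{1-\xi_cq},\qquad\epsilon_c=(1-\xi_c)\,y_c\operatorname{Exp}\Big(-\frac{\tau\xi_c}{1-\xi_c}\Big).$$

**Specialization.** After all Adams operations have been performed, apply the ring homomorphism

$$\Psi^ry_c\longmapsto\begin{cases}r_cz_c,&r=r_c,\\0,&r\ne r_c,\end{cases}$$

and write $x_c=\xi_c^{r_c}$. Then $\Psi^r\epsilon_c\mapsto0$ for $r\ne r_c$, while $\Psi^{r_c}\epsilon_c\mapsto r_ce_c$. Here

$$e_c=\frac{z_c}{\varphi_c(z)},\qquad\varphi_c=\frac{\exp\sum_{c'}a_{cc'}z_{c'}}{1-x_c},\qquad a_{cc'}=\begin{cases}\dfrac{r_cx_c^k}{1-x_c^k},&r_{c'}=kr_c,\\[2mm]0,&r_c\nmid r_{c'}.\end{cases}$$

In particular $\Psi^rt_d\mapsto r\sum_{r_c=r}e_cx_c^d$.

Only permutations conjugate to $h$ contribute to the coefficient of $\prod_ce_c$ in (1). There are $n!/\prod r^{\ell_r}\ell_r!$ of them. The cycles of each can be matched with those of $h$ in $\prod\ell_r!$ ways, and each matching carries the factor $\prod r^{\ell_r}$. Hence

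$$\Big[\prod_ce_c\Big]\mathcal F(t)=\sum_{d\geq0}x^d\operatorname{Tr}_hR\pi_{n*}L^d.\tag{6}$$

On the other side, applying $\Psi^a$ to the coefficients of the series $\Psi^bP$ in $q$ and then specializing gives $P_{ab}(q^b)$. So $\operatorname{Exp}\sum s_d\kappa_d$ specializes to

$$H(z)=\exp\Big(\sum_cz_c\Psi^{r_c}\kappa_0+\sum_{a,b}\frac{\mu(b)}{ab}\kappa^{(a)}\big[(1-q)\log P_{ab}(q^b)\big]\Big).$$

**Inversion.** The multivariable Lagrange inversion formula [Go] says that, for $e_c=z_c/\varphi_c(z)$ with $\varphi_c$ invertible,

$$\Big[\prod_ce_c\Big]H=[z]\ H\cdot\prod_c\varphi_c\cdot\det\Big(\mathbf 1-\big(z_{c'}\partial_{z_{c'}}\log\varphi_c\big)_{c,c'}\Big).$$

Since $\sum_ca_{cc'}=A_{r_{c'}}-1$, we have

$$\prod_c\varphi_c=\frac{\exp\sum_cz_c(A_{r_c}-1)}{\prod_c(1-x_c)}.$$

Order the cycles by length. The matrix $(a_{cc'}z_{c'})$ is then block triangular. Its diagonal block for length $r$ has entries $\frac{rx_c}{1-x_c}z_{c'}$, so it has rank one and trace $1-P_r(1)$. The determinant is therefore $\prod_rP_r(1)$. Using $\kappa_0=1-\mathbb E^\vee$, we obtain

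$$\Big[\prod_ce_c\Big]H=\frac{[z]\,\Omega}{\prod_c(1-x_c)}.$$

Together with (6) and Propositions 1 and 2, this proves Theorem B.

In the elliptic setting, perform the same computation in $\mathbb Q[\lambda^{\pm1}]$ and divide by $1-\lambda^{-1}$, as Proposition 2 prescribes. Now $\kappa_0=1-\lambda^{-1}$ and

$$\kappa^{(a)}\big[(1-q)\log P_{ab}(q^b)\big]=(2-\lambda^a-\lambda^{-a})\log P_{ab}(\lambda^{ab}).$$

Collecting the terms with $ab=r$ gives $\varepsilon_r\log P_r(\lambda^r)$. On $\mathbb P(4,6)$ we have $h^0(\lambda^k)=\sigma_k$ and $h^1(\lambda^k)=\sigma'_k$. This proves Theorem C. ∎

## 5. Proof of Theorem A

Apply Theorem B with $(g,m)=(0,3)$. Then $B$ is a point, $\mathbb E=0$, and $\kappa_d=\chi(\mathbb P^1,\mathcal O(d))=d+1$. Thus $\kappa^{(a)}[(1-q)f]=-f(1)$ for every $a$. By Möbius inversion, the sum over $a,b$ in $\Omega$ equals $-\log P_1(1)$. Hence

$$[z]\,\Omega=[z]\ e^{\sum_cz_cA_{r_c}}\prod_{r\ge2}P_r(1)=A_1^{\ell_1}\prod_{r\ge2}\Big(A_r^{\ell_r}-A_r^{\ell_r-1}(A_r-A'_r)\Big).$$

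So the generating series on $\overline{\mathcal M}_{0,3+n}$, with no descendants at the three extra fixed points, is $A_1^3$ times the right side of Theorem A.

It remains to remove the extra points by the string equation. Let $f:\overline{\mathcal M}_{0,N+1}\to\overline{\mathcal M}_{0,N}$ be the universal curve, with its disjoint sections $\Sigma_i$. Then $L_i=f^*L_i\otimes\mathcal O(\Sigma_i)$ and $Rf_*\mathcal O=\mathcal O$. Filtering by the order of the poles gives, equivariantly,

$$Rf_*L^d=L^d\Big(1+\sum_i\sum_{k=1}^{d_i}L_i^{-k}\Big).$$

The permutation $h$ permutes the summands indexed by $i$, so only its fixed points contribute to the trace. Adding a fixed point without descendants therefore multiplies the generating series by $1+\sum_{r_c=1}x_c/(1-x_c)=A_1$. Dividing by $A_1^3$ proves the theorem. ∎

For example, if $h=(12)(34)$, the coefficient of $x_1^ax_2^b$ in Theorem A is $1+2a+2b$. This equals $h^0(\mathbb P^1,\mathcal O(2a+2b))$, in agreement with the trivial action of $h$ on $\overline{\mathcal M}_{0,4}$.

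## 6. Genus 2

Let $\mathcal U=\overline{\mathcal M}_2\setminus\Delta$. We use the following standard facts (see [La, CFG]).

* $\mathcal U=[\mathbb S^\circ/GL_2]$, where $\mathbb S^\circ\subset\mathbb S=\operatorname{Sym}^6\otimes\det^{-2}$ consists of the binary sextics $f$ without a triple root. The curve is $W^2=f(X_0,X_1)$, and the standard representation gives $\mathbb E$.
* The coarse space of $\mathcal U$ is $\mathsf P\setminus\{o\}$. Here $\mathsf P=\operatorname{Proj}\mathbb C[\mathbb S]^{SL_2}$, and $o$ is the class of $X_0^3X_1^3$.
* $\Delta=[\overline{\mathcal M}_{1,1}^{\,2}/S_2]$. If $\lambda_1,\lambda_2$ are the Hodge bundles of the factors, then

$$\mathbb E|_\Delta=\lambda_1\oplus\lambda_2,\qquad\lambda|_\Delta=\lambda_1\lambda_2\otimes\operatorname{sgn},\qquad\delta|_\Delta=(\lambda_1\lambda_2)^{-1}.\tag{7}$$

### 6.1. A model near $\Delta$

In $\mathbb P(1,1,2,3)$, with coordinates $X_0,X_1,Y,W$, consider the family

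$$X_0X_1=\theta Y,\qquad W^2=Y^3+(\alpha_4X_0^4+\beta_4X_1^4)Y+\alpha_6X_0^6+\beta_6X_1^6,\tag{8}$$

where $(\alpha_4,\alpha_6)\ne0$ and $(\beta_4,\beta_6)\ne0$. Let $\Gamma=\mathbb G_m^2\rtimes S_2$ scale and exchange $X_0,X_1$, fix $Y,W$, and act on the parameters so as to preserve (8). By adjunction, the relative dualizing sheaf is $\mathcal O(1)\otimes\operatorname{sgn}$.

For $\theta=0$, the curve consists of two Weierstrass curves joined at $(0:0:1:1)$. This identifies $[\{\theta=0\}/\Gamma]$ with $\Delta$. So the quotient $\mathcal Y$ of the whole parameter space by $\Gamma$ is the total space of a line bundle over $\Delta$.

Stability is an open condition, so a neighbourhood of the zero section of $\mathcal Y$ maps to $\overline{\mathcal M}_2$. The local equation of the family at the separating node is $X_0X_1=\theta$. Hence $\Delta$ pulls back to the reduced zero section. The map is therefore étale along the zero section, and it identifies the infinitesimal neighbourhoods of $\Delta$ in $\mathcal Y$ and in $\overline{\mathcal M}_2$.

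In this model $\mathbb E$ and $\delta$ come from representations of $\Gamma$. They are thus pulled back along $\mathcal Y\to\Delta$. For $F=\operatorname{Sym}^j\mathbb E\otimes\lambda^k\delta^l$, we conclude that

$$H^i(N\Delta,F)=\bigoplus_{a=0}^{N-1}H^i(\Delta,F\delta^{-a}),\tag{9}$$

compatibly as $N$ varies.

### 6.2. Proof of Theorem D(a)

Let $R=\bigoplus_d\pi_{1*}\omega^d$ be the relative canonical algebra. Over $\mathcal U$ it is locally $\mathcal O[X_0,X_1,W]/(W^2-f)$. Near $\Delta$ it is the graded ring defined by (8). In both cases the coordinate ring is the full ring of sections, because on each fibre it is a two-dimensional complete intersection and so has depth 2.

The hyperelliptic involution, multiplied by $(-1)^d$ in degree $d$, sends $W$ to $-W$ and fixes the other generators. Hence

$$R=R^+\oplus(R^+\otimes R_3^-),$$

where $R_3^-$ is the line bundle generated by $W$.

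Over $\mathcal U$, the Wronskian gives an isomorphism $\lambda\to R_3^-$: it sends $\frac{dX}W\wedge\frac{X\,dX}W$ to $W(dX/W)^3$. So $R_3^-\cong\lambda\delta^a$ for some integer $a$. By (8), its pullback to $\overline{\mathcal M}_{1,1}^{\,2}$ is trivial. Now (7) forces $a=1$.

Filter $R^+$ by the subsheaves $\sum_{i'\le i}\operatorname{Sym}^\bullet\mathbb E\cdot R_2^{\,i'}$. Over $\mathcal U$ the zeroth step is all of $R^+$. Near $\Delta$ this is the filtration by degree in $Y$, with associated graded ring $\mathcal O[X_0,X_1,Y]/(\theta Y)$. The graded pieces are thus $\operatorname{Sym}^\bullet\mathbb E$ and $Y^i\cdot\operatorname{Sym}^\bullet\mathbb E|_\Delta$ for $i\ge1$, and $Y$ is $\Gamma$-invariant. Therefore

$$\sum_d[R_d^+]q^d=\frac{1+[\mathcal O_\Delta]\,q^2/(1-q^2)}{1-\mathbb Eq+\lambda q^2}.\tag{10}$$

Substitute $[\mathcal O_\Delta]=1-\delta^{-1}$ and multiply by $1+\lambda\delta q^3$. The only nonzero higher direct images are $R^1\pi_{1*}\mathcal O=\mathbb E^\vee$ and $R^1\pi_{1*}\omega=\mathcal O$. Subtracting them gives (a). ∎

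### 6.3. Proof of Theorem D(b)

For odd $j$, the hyperelliptic involution acts on $F$ by $-1$, so all cohomology vanishes. Let $j=2p$.

**Cohomology on $\Delta$.** By (7),

$$F\delta^a|_\Delta=\operatorname{sgn}^k\otimes\bigoplus_{v=-p}^p\lambda_1^{w+v}\lambda_2^{w-v},\qquad w=e-l-a.$$

Apply the Künneth formula and take $S_2$-invariants. The exchange of factors acts on $H^1\otimes H^1$ with a Koszul sign. We obtain

$$h^i(\Delta,F\delta^a)=\eta_i(w).\tag{11}$$

Note that $\eta_0(w)=0$ for $w<0$, and $\eta_1(w)=\eta_2(w)=0$ for $w>p-10$.

**Contracting $\Delta$.** For $\theta\neq0$, eliminating $Y$ from (8) gives a sextic proportional to $X_0^3X_1^3+O(\theta^2)$. Thus $\mathcal U\to\mathsf P$ extends to a proper morphism $\phi:\overline{\mathcal M}_2\to\mathsf P$, with $\phi^{-1}(o)=\Delta$ as sets.

For $i>0$, the sheaf $R^i\phi_*F$ is supported at $o$. The theorem on formal functions and (9) give

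$$\operatorname{length}R^i\phi_*F=\sum_{a\le0}h^i(\Delta,F\delta^a)\quad(i>0),\qquad\operatorname{length}\frac{\phi_*(F\delta^a)}{\phi_*(F\delta^{a-1})}=h^0(\Delta,F\delta^a).$$

In particular, the increasing sequence $\phi_*(F\delta^a)$ stabilizes to a coherent sheaf $\mathcal G$, which is the direct image of $F|_{\mathcal U}$. By the Leray spectral sequence and (11),

$$\chi(F)=\chi(\mathsf P,\mathcal G)-\sum_{w<e-l}\eta_0(w)+\sum_{w\ge e-l}\big(\eta_2(w)-\eta_1(w)\big).$$

**Covariants.** It remains to show that $\chi(\mathcal G)=\gamma(e,p)$. Choose a positive multiple $e_0$ of 60 so divisible that $\mathcal O_{\mathsf P}(e_0)$ is an ample line bundle. Its pullback to $\mathcal U$ is $\lambda^{e_0}$.

The complement of $\mathbb S^\circ$ in $\mathbb S$ has codimension 2. Hence

$$H^0(\mathsf P,\mathcal G(Ne_0))=H^0(\mathcal U,F\lambda^{Ne_0})$$

is the space of covariants of binary sextics of order $2p$ and degree $e'=e+Ne_0$. By the Cayley–Sylvester formula, its dimension is the coefficient of $u^{3e'-p}$ in

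$$(1-u)\prod_{i=1}^6\frac{1-u^{e'+i}}{1-u^i}=\sum_{i=0}^6(-1)^i\frac{(1-u)\,u^{ie'+i(i+1)/2}}{(u)_i\,(u)_{6-i}},\qquad(u)_i=\prod_{a=1}^i(1-u^a).$$

The terms with $i\ge3$ do not contribute. For large $e'$, the other three give $\gamma(e',p)$.

By Serre vanishing, $\chi(\mathcal G(Ne_0))=\gamma(e+Ne_0,p)$ for large $N$. Both sides are polynomials in $N$, so they also agree at $N=0$. ∎

### 6.4. Proof of Corollary E

We have $\chi(\overline{\mathcal M}_{2,1},L^d)=\chi(\kappa_d)$, and odd symmetric powers of $\mathbb E$ contribute zero. So $\chi(\kappa_1)=-1$, and for $p\ge0$,

$$\chi(\kappa_{2p})=\chi(R_{2p}^+),\qquad\chi(\kappa_{2p+3})=\chi(\lambda\delta R^+_{2p}).$$

By (10), $[R_{2p}^+]=\operatorname{Sym}^{2p}\mathbb E+\sum_{w=0}^{p-1}\operatorname{Sym}^{2w}\mathbb E|_\Delta$.

Apply D(b) with $k=l=0$ and with $k=l=1$. In both cases $e-l=p$, so the terms $\eta_1,\eta_2$ vanish. By (11), the terms $-\eta_0(w)$ cancel the Euler characteristics of the summands supported on $\Delta$. Hence $\chi(\kappa_{2p})=\gamma(p,p)$ and $\chi(\kappa_{2p+3})=\gamma(p+1,p)$. In all cases, including $d=1$,

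$$\chi(\kappa_d)=Q(d;2,3,4,5,6)-Q\big(\lfloor\tfrac{d-1}2\rfloor;1,2,3,4,5\big).$$

Summing over $d$ gives the corollary. ∎

## References

* [AG] V. Alexeev, G. M. Guy, *Moduli of weighted stable maps and their gravitational descendants*, arXiv:math/0607683.
* [At] M. Atiyah, *Power operations in K-theory*, Quart. J. Math. 17 (1966).
* [CFG] F. Cléry, C. Faber, G. van der Geer, *Covariants of binary sextics and vector-valued Siegel modular forms of genus two*, arXiv:1606.07014.
* [CP] F. Catanese, R. Pignatelli, *Fibrations of low genus, I*, Ann. Sci. École Norm. Sup. 39 (2006).
* [G1] A. Givental, *Permutation-equivariant quantum K-theory I*, arXiv:1508.02690.
* [G2] A. Givental, *Permutation-equivariant quantum K-theory III* and *VIII*, preprints (2015).
* [G3] A. Givental, *Permutation-equivariant quantum K-theory IX*, arXiv:1709.03180.
* [Go] I. J. Good, *Generalizations to several variables of Lagrange's expansion, with applications to stochastic processes*, Proc. Cambridge Philos. Soc. 56 (1960).
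* [Ka] M. Kapranov, *Veronese curves and Grothendieck–Knudsen moduli space $\overline M_{0,n}$*, J. Algebraic Geom. 2 (1993).
* [KMZ] R. Kaufmann, Yu. Manin, D. Zagier, *Higher Weil–Petersson volumes of moduli spaces of stable $n$-pointed curves*, Comm. Math. Phys. 181 (1996).
* [La] E. Larson, *The integral Chow ring of $\overline M_2$*, Algebr. Geom. 8 (2021).
* [Le] Y.-P. Lee, *A formula for Euler characteristics of tautological line bundles on the Deligne–Mumford moduli spaces*, IMRN (1997).
* [LQ] Y.-P. Lee, F. Qu, *Euler characteristics of universal cotangent line bundles on $\overline{\mathcal M}_{1,n}$*, Proc. Amer. Math. Soc. 142 (2014), 429–440.
* [Mi] T. Milanov, *K-theoretic Heisenberg algebras and permutation-equivariant Gromov–Witten theory*, arXiv:2403.14964.
* [Pa] R. Pandharipande, *The symmetric function $h^0(\overline M_{0,n},L_1^{x_1}\otimes\dots\otimes L_n^{x_n})$*, J. Algebraic Geom. 6 (1997).
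* [SD] *Permutation-equivariant String and Dilaton equations in quantum K-theory*, arXiv:2612.09614.
* [Ta1] D. Tang, *Two reconstruction theorems in permutation equivariant quantum K-theory*, arXiv:2411.07487.
* [Ta2] D. Tang, *Reconstruction of $g=1$ permutation equivariant quantum $K$-invariants*, arXiv:2502.06187.
* [To] V. Tonita, *A formula for the total permutation-equivariant K-theoretic Gromov–Witten potential*, arXiv:1603.09562.
* [Ts] R. Tsushima, *An explicit dimension formula for the spaces of generalized automorphic forms with respect to $Sp(2,\mathbb Z)$*, Proc. Japan Acad. Ser. A 59 (1983).
* [ZZ] M. Zhang, Y. Zhou, *K-theoretic quasimap wall-crossing*, arXiv:2012.01401.
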